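\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\pt}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title{Polynomial approximation on balls of high and infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Banach space $X$, let $w_m(X)$ be the best constant in Whitney's
inequality, which bounds the distance from a continuous function on the
unit ball to the polynomials of degree less than $m$ by the supremum of
its $m$th differences. Brudnyi and Kalton conjectured that
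$w_3(X)=\infty$ whenever $X$ is infinite-dimensional. We show that for
every $m$ there is a separable infinite-dimensional Banach space with
$w_m(X)<\infty$. The construction uses Kazhdan's property (T). It has no
finite-dimensional counterpart: every $n$-dimensional space satisfies
$w_3(X)\ge c\log n/\log\log n$. We also decide, for all $m\ge3$ and
$1\le p<\infty$, their conjecture that $w_m(\ell_p^n)\sim\log n$. In
every case they left open, the constant grows like a power of $n$. For
the Euclidean ball and the cube its order is $n^{(m-3)/2}$, up to
logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}

{\bf Definitions.}
Let $X$ be a real Banach space with closed unit ball $B_X$, and let
$\mathcal P_{m-1}$ be the space of continuous polynomials on $X$ of
degree less than $m$. For a continuous function $f:B_X\to\R$ put
$$E_m(f):=\inf_{P\in\mathcal P_{m-1}}\sup_{B_X}|f-P|,\qquad
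\omega_m(f):=\sup_{x,x+mh\in B_X}|\Delta_h^mf(x)|,$$
where $\Delta_h^mf(x)=\sum_{j=0}^m(-1)^{m-j}\binom mjf(x+jh)$. The
{\it Whitney constant} of $X$ is
$$w_m(X):=\sup\{E_m(f):\ \omega_m(f)\le1\}\in(0,\infty].$$
Since $\omega_m(f)\le2^mE_m(f)$, we always have $w_m(X)\ge2^{-m}$.
Finiteness of $w_m(X)$ means that a function which is uniformly close to
a polynomial on each chord of the ball is close to a single polynomial
on the whole ball.
\smallskip

{\bf Prior results: finite dimensions.}
Whitney \cite{W} proved that $w_m(\R)<\infty$. By Brudnyi's extension
\cite{Br}, $w_m(X)$ is bounded in terms of $m$ and $n=\dim X$. The
dependence on $n$ was studied by Brudnyi and Kalton \cite{BK}. They
showed that $w_2(\ell_p^n)$ is bounded in $n$ for $1<p\le\infty$, that
$w_m(\ell_1^n)\sim\log n$ for $m\ge2$, and that
\begin{equation}\label{bk1}
w_3(\ell_p^n)\sim\log n\quad(2\le p<\infty),\qquad
w_3(\ell_\infty^n)\le C\log^2n.
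\end{equation}
For higher orders they proved \cite[Theorem 5.2]{BK}
\begin{equation}\label{bk2}
w_m(X)\le C(m)\lambda(X^*)^{m-k}w_k(X)\qquad(2\le k\le m),
\end{equation}
where $\lambda(X^*)\le\sqrt n$ is the projection constant. The resulting
upper bounds for $\ell_p^n$ are powers of $n$, while their lower bounds
were logarithmic. The second conjecture of \cite{BK} asserts that
\begin{equation}\label{conj2}
w_m(\ell_p^n)\sim\log n\qquad(m\ge3,\ 1\le p<\infty).
\end{equation}
Later work has improved the bound for $w_2(\ell_\infty^n)$ \cite{BPR} and
has treated directional differences \cite{DP} and convex functions
\cite{KaP}. We know of no earlier progress on (\ref{conj2}).
\smallskip

{\bf Prior results: infinite dimensions.}
For $m=2$ the subject is closely tied to the theory of
$\mathcal K$-spaces \cite{K,KR}, and $w_2$ is finite for $\ell_2$ and
$c_0$, for example. For $m\ge3$, it is observed in \cite{BK} that
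$w_m(X)=\infty$ if $X$ contains uniformly complemented copies of
$\ell_p^n$ for some $1\le p\le\infty$. The only infinite-dimensional
examples with finite constants found there are not locally convex, namely
$\ell_p$ and $L_p$ with $p<1$. The fourth conjecture of \cite{BK} is that
$w_3(X)=\infty$ for every infinite-dimensional Banach space. Thus
Whitney's theorem for quadratic approximation would characterize finite
dimension.
\smallskip

{\bf The main results.}
Our principal result, Theorem \ref{main}, disproves this conjecture and
its analog in every higher order: {\it for each $m$ there is a separable
infinite-dimensional Banach space $X$ such that $w_2(X),\dots,w_m(X)$ are
all finite.}

In Section \ref{lp} we show that (\ref{conj2}) holds only in the cases
established in \cite{BK}. By Theorem \ref{lpthm}, for $m\ge4$ and
$2\le p\le\infty$,
$$c\Big(\frac n{\log n}\Big)^{(m-3)/2}\le w_m(\ell_p^n)
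\le Cn^{(m-3)/2}\log^2n.$$
For linear approximation methods on the Euclidean ball the corresponding
constant has order $n^{(m-1)/2}$, by a theorem of Tsar'kov quoted in
\cite{BK}. So for every $m\ge3$ nonlinear methods gain a factor $n$ and
no more, up to logarithms. When $1<p<2$, power growth begins already at
$m=3$. In particular $w_3(\ell_p^n)=n^{1-1/p+o(1)}$ for $1<p\le4/3$.

In Section \ref{univ} we prove that the fourth conjecture is correct in
its finite-dimensional form. Theorem \ref{univthm} gives
$$c\,\frac{\log n}{\log\log n}\le\inf_{\dim X=n}w_3(X)\le C\log n.$$
The general lower bound $c\,C_2(X^*)^{-8}\log n$ of
\cite[Theorem 4.5]{BK} is useful only when the cotype 2 constant of $X^*$
is small.
\smallskip

{\bf Remarks on the proofs.}
The space of Theorem \ref{main} is the cokernel of an operator $J-\eta U$
between two copies of $\ell_1$. Here $J$ is a discrete gradient on a
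sequence of expander graphs, $U$ is a contraction whose columns are dense
in the unit ball, and $\eta>0$ is small. The sparsity of $J$ and the
choice of $U$ allow us to linearize an approximately multilinear form in
any one variable. To linearize in all variables at once, we need an
operator built from tensor products with $J-\eta U$ to have closed range.
We prove this for $\eta=0$, in a form which survives perturbation.

Several ingredients come from elsewhere. Expanding graphs were first
applied to quasilinear maps by Kalton and Roberts \cite{KR}. Forcing a
property by imposing a dense family of relations is in the spirit of
Pisier's construction \cite{P}. The closed range statement rests on the
fixed point theorem of Bader, Gelander and Monod \cite{BGM} and on an
ultrapower argument of Bader and Sauer \cite{BS}, who proved the case
$k=1$ of Proposition \ref{closed}. We iterate their argument within
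Godefroy's class of nicely placed subspaces \cite{G}. The
finite-dimensional lower bounds use a one-sided version of the restricted
isometry property \cite{CT}, together with functions of Kalton--Peck
type \cite{KP}.

An example for $m\ge3$ has to be exotic. According to the recent preprint
\cite{O}, a space $X$ with the approximation property is $K$-convex if
both $X$ and $X^*$ have finite cotype. By standard local theory
\cite{MS}, it follows that an infinite-dimensional space with the
approximation property contains uniformly complemented copies of
$\ell_1^n$, $\ell_2^n$ or $\ell_\infty^n$. So our spaces fail the
approximation property. This remark is not used below.
\smallskip

{\bf Open problems.}

1.) Our space depends on $m$. Is there one infinite-dimensional Banach
space with $w_m(X)<\infty$ for all $m$?

2.) What is the exact power of $n$ in $w_m(\ell_p^n)$ for $1<p<2$? We
determine it only when $m=3$ and $p\le4/3$.

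3.) Can the factor $\log\log n$ be removed from Theorem \ref{univthm}?

\section{Preliminary results}\label{prelim}

{\bf Quasilinear forms.}
We start with a version of the reduction in \cite[Sections 2 and 5]{BK}
which applies to arbitrary Banach spaces.

\begin{Def}
A function $F:X^d\to\R$ is $d$-quasilinear with constant $\lambda$ if it
is bounded on $(B_X)^d$, homogeneous over $\R$ in each variable, and
$$|F(\dots,x+y,\dots)-F(\dots,x,\dots)-F(\dots,y,\dots)|
\le\lambda(\|x\|+\|y\|)$$
in each variable, whenever the other variables are fixed in $B_X$. We let
$\kappa_d(X)$ be the infimum of all $\kappa$ such that every $F$ with
constant $1$ admits a bounded $d$-linear form $G$ with
$|F-G|\le\kappa$ on $(B_X)^d$.
\end{Def}

No continuity of $F$ is assumed.

\begin{Lem}\label{reduce}
For every Banach space $X$ and $m\ge2$,
$$w_m(X)\le C(m)\Big(1+\sum_{d=1}^{m-1}\kappa_d(X)\Big).$$
\end{Lem}

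\begin{proof}
Constants $C$ in this proof depend only on $m$. Let $f$ be continuous on
$B_X$ with $\omega_m(f)\le1$. By Brudnyi's theorem, on each subspace $E$
of dimension at most $m$ we can fix a polynomial
$$P_E(x)=P_E(0)+\sum_{d=1}^{m-1}P_E^d(x,\dots,x)$$
with $|f-P_E|\le C$ on $B_E$. Here $P_E^d$ is a symmetric $d$-linear form.

By interpolation on lines and polarization, the multilinear components
of a polynomial of degree less than $m$ have norms at most $C$ times its
supremum on the unit ball. Hence
\begin{equation}\label{compat}
\|P_E^d-P_{E'}^d|_{E^d}\|\le C\qquad(E\subset E').
\end{equation}
Also $f$ is bounded on some ball $\delta B_X$, so the same fact gives
$\sup_E\|P_E^d\|<\infty$.

Put $F_d(x_1,\dots,x_d):=P_E^d(x_1,\dots,x_d)$, where $E$ is the span of
$x_1,\dots,x_d$. This function is separately homogeneous and bounded on
$(B_X)^d$. The vectors occurring in one quasilinearity inequality lie in
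a subspace $E'$ of dimension at most $d+1\le m$. So (\ref{compat}) shows
that $F_d$ is $d$-quasilinear with constant $C$. Taking $E=\R x$, we get
$$\Big|f(x)-f(0)-\sum_{d=1}^{m-1}F_d(x,\dots,x)\Big|\le C\qquad(x\in B_X).$$
Now approximate each $F_d$ by a bounded $d$-linear form.
\end{proof}

{\bf Cocycles in subspaces of $L_1$.}
By an $L_1$-space we mean a space isometric to some $L_1(\mu)$. This
class is closed under $\ell_1$-sums and ultrapowers. Finite powers of a
Banach space will carry the $\ell_1$-sum norm.

An $L_1$-space $M$ is {\it $L$-embedded}, that is,
$M^{**}=M\oplus_1M_s$ for a subspace $M_s$; see \cite[Chapter IV]{HWW}.
The projection $\pi:M^{**}\to M$ sends each point to its unique nearest
point in $M$. Consequently
\begin{equation}\label{commute}
\pi u^{**}=u\pi
\end{equation}
for every surjective linear isometry $u$ of $M$. A closed subspace
$N\subset M$ is {\it nicely placed} if $\pi(N^{\perp\perp})\subset N$.
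In that case $N^{\perp\perp}=N\oplus_1(N^{\perp\perp}\cap M_s)$, so $N$
is $L$-embedded.

Fix $\Gamma=SL_3(\mathbb Z)$, which has property (T) \cite{BHV}, and a
finite presentation $\Gamma=\langle S\mid R\rangle$. If $\Gamma$ acts
linearly on $N$, define
$$\nabla:N\to N^S,\qquad\nabla v:=(sv-v)_{s\in S}.$$
Each $c\in N^S$ extends uniquely to a map on the free group over $S$
which satisfies the cocycle identity $c(gh)=c(g)+gc(h)$. Put
$$D:N^S\to N^R,\qquad Dc:=(c(r))_{r\in R}.$$
The operator $D$ is given by a fixed finite matrix over the group ring
$\mathbb Z\Gamma$. We have $D\nabla=0$, and $Dc=0$ exactly when $c$
defines a cocycle on $\Gamma$.

We use two results of \cite{BGM}. Theorem A there states that, for a
nonempty bounded subset of an $L$-embedded space, some point of the space
is fixed by all isometries preserving the subset. Corollary D states that
every isometric action of a group with property (T) on an $L_1$-space has
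a fixed point.

\begin{Lem}\label{h1}
Let $\Gamma$ act by linear isometries on an $L_1$-space $M$, and let $N$
be an invariant nicely placed subspace. Then the kernel of $D$ on $N^S$
is $\nabla N$.
\end{Lem}

\begin{proof}
A cocycle $c:\Gamma\to N$ defines an isometric action
$v\mapsto gv+c(g)$ on $M$ which preserves $N$. It has a fixed point in
$M$, so the orbit $c(\Gamma)$ of $0$ is bounded. Since $N$ is
$L$-embedded, there is a fixed point $v\in N$. Then $c=\nabla(-v)$.
\end{proof}

{\bf Perturbation of exact sequences.}
The next lemma is a standard form of the stability of exactness;
cf.\ \cite{T}.

\begin{Lem}\label{perturb}
Let $\partial_2:C_2\to C_1$ and $\partial_1:C_1\to C_0$ be bounded
operators between Banach spaces, with $\im\partial_2=\ker\partial_1$ and
$\im\partial_1$ closed. There is $\epsilon>0$ such that, if
$\|\partial_i'-\partial_i\|\le\epsilon$ for $i=1,2$ and
$\partial_1'\partial_2'=0$, then $\im\partial_1'$ is closed.
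\end{Lem}

\begin{proof}
Two applications of the open mapping theorem give a constant $K$ such
that each $c\in C_1$ admits $b\in C_2$ with $\|b\|\le K\|c\|$ and
$\|c-\partial_2b\|\le K\|\partial_1c\|$. With $\epsilon=1/(4K)$ we obtain
$$\dist(c,\ker\partial_1')\le\|c-\partial_2'b\|
\le K\|\partial_1'c\|+\tfrac12\|c\|.$$
Taking the infimum over a coset of $\ker\partial_1'$ yields
$\dist(c,\ker\partial_1')\le2K\|\partial_1'c\|$.
\end{proof}

{\bf A criterion for large Whitney constants.}
The following proposition is used only in Sections \ref{lp} and
\ref{univ}. Its proof produces a function with small differences which
takes prescribed signs at more points than a polynomial can.

\begin{Prop}\label{frame}
Let $\dim X=n$, $m\ge3$, $1<r\le2$, $b\ge1$, and let $1\le k\le n$ be an
integer. Suppose that $x_1^*,\dots,x_N^*\in X^*$ have norm at least one,
that $N\ge2(n+1)^m$, and that
\begin{equation}\label{rip}
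\sum_{i\in\sigma}|x_i^*(x)|^r\le b^r\qquad(x\in B_X,\ |\sigma|\le k).
\end{equation}
If $m-1>r$, then $w_m(X)\ge c\,k^{(m-1)/r-1}$. If $m=3$ and $r=2$, then
$w_3(X)\ge c\log k$. Here $c>0$ depends only on $m$ and $b$.
\end{Prop}

\begin{proof}
Put $d=m-1$ and $\tau=bk^{-1/r}$. As $w_m(X)\ge2^{-m}$, we may assume
that $k$ is large in terms of $b$, and in particular that $\tau\le1/2$.
By (\ref{rip}), for $x\in B_X$ the set
$\sigma(x):=\{i:|x_i^*(x)|>\tau\}$ has fewer than $k$ elements.

Choose $x_i\in B_X$ with $x_i^*(x_i)=1$. Join distinct indices $i,j$ if
$j\in\sigma(x_i)$ or $i\in\sigma(x_j)$. Every subgraph of this graph has
average degree less than $2k$, so the graph can be colored with $2k$
colors. Hence it has an independent set $I$ with
$|I|>(n+1)^d\ge\dim\mathcal P_d$. There are scalars $(\lambda_i)_{i\in I}$,
not all zero, with $\sum\lambda_iP(x_i)=0$ for all $P\in\mathcal P_d$.

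Let $\varphi$ be a continuous function on $\R$ vanishing on
$[-\tau,\tau]$, and set
$$f(x):=\sum_{i\in I}(\sgn\lambda_i)\,\varphi(x_i^*(x)).$$
Then $f(x_i)=(\sgn\lambda_i)\varphi(1)$ for $i\in I$. Pairing $f-P$ with
$(\lambda_i)$ gives $E_m(f)\ge\varphi(1)$. Suppose also that
\begin{equation}\label{scalar}
|\Delta_h^m\varphi(u)|\le\delta\sum_{j=0}^m|u+jh|^r\qquad(u,h\in\R).
\end{equation}
Only indices in $\bigcup_{j=0}^m\sigma(x+jh)$ contribute to
$\Delta_h^mf(x)$. So (\ref{rip}) gives $\omega_m(f)\le(m+1)^2b^r\delta$,
and hence $w_m(X)\ge c\varphi(1)/\delta$.

If $d>r$, take $\varphi(u)=u^d\min\{1,(|u|/\tau-1)_+\}$. Then
$\varphi(1)=1$ and $|\varphi(u)-u^d|\le(2\tau)^{d-r}|u|^r$. Thus
(\ref{scalar}) holds with $\delta=2^m(2\tau)^{d-r}$.

If $d=r=2$, take $\varphi(u)=u^2\log_+(|u|/\tau)$, so that
$\varphi(1)=\log(1/\tau)$. For $0<|v|\le a$ we have
$$|\varphi(v)-v^2\log_+(a/\tau)|\le v^2\log(a/|v|)\le a^2.$$
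With $a=\max_j|u+jh|$ this gives (\ref{scalar}) with $\delta=8$.
\end{proof}

\begin{Cor}\label{euclid}
Let $\dim X=n\ge2$, and suppose $X^*$ has a subspace $2$-isomorphic to
$\ell_2^\nu$. Then $w_3(X)\ge c\log(\nu/\log n)$, and
$$w_m(X)\ge c(m)\Big(\frac\nu{\log n}\Big)^{(m-3)/2}\qquad(m\ge4).$$
\end{Cor}

\begin{proof}
Take $N=2(n+1)^m$ independent vectors, uniformly distributed in
$\{\pm\nu^{-1/2}\}^\nu$. Any given $k\le\nu$ of them form a matrix whose
operator norm is at most an absolute constant, except with probability
$2e^{-\nu}$ \cite[Theorem 4.4.5]{V}. For
$k=\lfloor c(m)\nu/\log n\rfloor$, a union bound shows that this can be
arranged for all sets of $k$ vectors simultaneously. Their images in
$X^*$ satisfy the hypotheses of Proposition \ref{frame} with $r=2$ and
an absolute constant $b$. If $k=0$, use $w_m(X)\ge2^{-m}$ instead.
\end{proof}

\section{Approximation on infinite-dimensional balls}\label{infinite}

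\begin{Thm}\label{main}
For every $m\ge2$ there is an infinite-dimensional quotient $X$ of
$\ell_1$ such that $w_l(X)<\infty$ for $2\le l\le m$.
\end{Thm}

We first construct the unperturbed operator $J$ and establish its
exactness properties.

Suppose that $\Gamma^k$ acts by linear isometries on an $L_1$-space $M$.
Applying $D$ once for each of the $k$ commuting actions of $\Gamma$, we
obtain an operator
$$D_k=D\otimes\dots\otimes D:M^{S^k}\to M^{R^k}.$$
It is a finite matrix over $\mathbb Z[\Gamma^k]$. Let $N_k(M)$ be its
range, with $N_0(M)=M$.

\begin{Prop}\label{closed}
For every $k\ge0$ and every such action, $N_k(M)$ is closed and nicely
placed in $M^{R^k}$.
\end{Prop}

\begin{proof}
Closedness implies the second assertion. Indeed, if $N_k(M)$ is closed
then $N_k(M)^{\perp\perp}=\im D_k^{**}$. The projection $\pi$ acts
coordinatewise on finite powers of $M^{**}$, so (\ref{commute}) gives
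$\pi D_k^{**}=D_k\pi$. Hence $\pi(N_k(M)^{\perp\perp})\subset N_k(M)$.

We prove closedness by induction on $k$, for all actions at once. The
case $k=0$ is trivial. Let $\Gamma\times\Gamma^k$ act on $M$, and form
$N=N_k(M)$ using the last $k$ factors. This subspace is closed and
invariant under the first factor. With $D$ referring to that factor,
$N_{k+1}(M)=D(N^S)$.

If $D(N^S)$ is not closed, there is a bounded sequence $c_j\in N^S$ with
$Dc_j\to0$, each $c_j$ being at distance at least one from the kernel of
$D$ on $N^S$. In particular
\begin{equation}\label{far}
\dist(c_j,\nabla N)\ge1.
\end{equation}
Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. The group
$\Gamma\times\Gamma^k$ acts on the $L_1$-space $M_{\mathcal U}$. Since
$D_k$ is open onto $N$, we have $N_{\mathcal U}=N_k(M_{\mathcal U})$.
By the induction hypothesis this subspace is nicely placed. The sequence
$(c_j)$ represents an element of $(N_{\mathcal U})^S$ annihilated by $D$.
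Lemma \ref{h1} therefore provides $v_j\in N$ with
$\lim_{\mathcal U}\|c_j-\nabla v_j\|=0$, contrary to (\ref{far}).
\end{proof}

Let $\Omega_1,\Omega_2,\dots$ be finite transitive $\Gamma$-sets with
$|\Omega_j|\to\infty$, for example the groups
$SL_3(\mathbb Z/p\mathbb Z)$ with $p$ prime. Choose $o_j\in\Omega_j$.
Let $\Omega$ be the disjoint union of the $\Omega_j$, and put
$$A:=\ell_1(\Omega\setminus\{o_1,o_2,\dots\}),\qquad
L:=\ell_1(\Omega)^S=\ell_1(S\times\Omega).$$
In terms of the unit vector bases,
$\nabla e_a=\sum_{s\in S}(e_{s,sa}-e_{s,a})$. Define $J:A\to L$ by
$$Je_a:=\nabla(e_a-e_{o_j})\qquad(a\in\Omega_j\setminus\{o_j\}).$$
By Proposition \ref{closed}, each $Z_k:=N_k(\ell_1(\Omega^k))$ is a
Banach space; $Z_0=\R$. We write $\pt$ for the projective tensor product,
and recall that $\ell_1(I)\pt Y=\ell_1(I;Y)$.

\begin{Lem}\label{short}
For every $k\ge0$ there is an exact sequence
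$$0\longrightarrow A\pt Z_k\xrightarrow{\ J\otimes\mathrm{id}\ }L\pt Z_k
\xrightarrow{\ D\ }Z_{k+1}\longrightarrow0.$$
\end{Lem}

\begin{proof}
In the preceding proof take
$M=\ell_1(\Omega^{k+1})=\ell_1(\Omega;\ell_1(\Omega^k))$. By the open
mapping theorem $N=\ell_1(\Omega;Z_k)$, so $N^S=L\pt Z_k$. The operator
$D$ maps this space onto $Z_{k+1}$. Its kernel is $\nabla N$, by
Proposition \ref{closed} and Lemma \ref{h1}.

The kernel of $\nabla$ on $N$ consists of the functions which are
constant on each $\Omega_j$. It is complemented by the subspace $N'$ of
functions with sum zero on each $\Omega_j$. Now $J\otimes\mathrm{id}$ is
the composition of $\nabla$ with the isomorphism of $A\pt Z_k$ onto $N'$
given by $e_a\otimes z\mapsto(e_a-e_{o_j})\otimes z$. So it is injective
with range $\nabla N$.
\end{proof}

To any bounded operator $T:A\to L$ we attach the last three terms
$$C_2^d\xrightarrow{\ \partial_2\ }C_1^d\xrightarrow{\ \partial_1\ }C_0^d$$
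of its $d$th tensor power complex. Explicitly, put $C_0^0=\R$ and
$C_1^0=C_2^0=C_{-1}^d=0$, and define recursively
$$C_i^{d+1}:=(L\pt C_i^d)\oplus_1(A\pt C_{i-1}^d),$$
$$\partial_1(u,v):=\partial_1u+Tv,\qquad
\partial_2(u,v):=(\partial_2u+Tv,\,-\partial_1v).$$
On the right-hand sides $T$ acts on the first tensor factor and
$\partial_i$ on the second, so they commute. Thus
$\partial_1\partial_2=0$, and both operators depend norm-continuously on
$T$. The space $C_0^d$ is $L\pt\cdots\pt L$, with $d$ factors. The space
$C_1^d$ is the $\ell_1$-sum of the $d$ spaces obtained from it by
replacing one factor by $A$, and $\partial_1$ applies $T$ to that factor.

\begin{Lem}\label{koszul}
For $T=J$ and every $d$, we have $\im\partial_2=\ker\partial_1$, and
$\im\partial_1$ is closed.
\end{Lem}

\begin{proof}
We show by induction that there is a bounded operator $\varepsilon$ which
makes
$$C_2^d\longrightarrow C_1^d\longrightarrow C_0^d
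\xrightarrow{\ \varepsilon\ }Z_d\longrightarrow0$$
exact. This is clear for $d=0$. Assume it for $d$. By the open mapping
theorem, the sequence stays exact after tensoring with either of the
$\ell_1$-spaces $A$ and $L$. Below, $\varepsilon$ acts on the second
factor. By Lemma \ref{short}, $\varepsilon':=D\varepsilon$ maps
$C_0^{d+1}$ onto $Z_{d+1}$, and $\varepsilon'\partial_1=0$.

Suppose $\varepsilon'w=0$. By Lemma \ref{short},
$\varepsilon w=J\varepsilon v$ for some $v\in A\pt C_0^d$. Then
$w-Jv=\partial_1u$ for some $u\in L\pt C_1^d$, that is,
$w=\partial_1(u,v)$.

Suppose next that $\partial_1(u,v)=\partial_1u+Jv=0$. Applying
$\varepsilon$ gives $J\varepsilon v=0$, so $\varepsilon v=0$ by Lemma
\ref{short}. Write $v=-\partial_1v'$. Then $\partial_1(u-Jv')=0$, so
$u-Jv'=\partial_2u'$ for some $u'$. Hence $(u,v)=\partial_2(u',v')$.
\end{proof}

{\it Construction of the space.}
Fix a countable dense subset $\mathcal D$ of $B_L$. Make a list of all
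nonempty finite sequences in $\mathcal D$, with repeated terms allowed,
in which each sequence appears infinitely often. If the $j$th entry is
$(y_1,\dots,y_k)$, divide $\Omega_j\setminus\{o_j\}$ into $k$ possibly
empty parts whose sizes differ by at most one. Put $Ue_a:=y_i$ for $a$ in
the $i$th part. This defines an operator $U:A\to L$ with $\|U\|\le1$.

By Lemma \ref{short} with $k=0$, the operator $J$ is bounded below. Using
Lemmas \ref{perturb} and \ref{koszul}, fix $\eta>0$ so small that
\begin{itemize}
\item[(i)] $J-tU$ is bounded below for $0\le t\le\eta$;
\item[(ii)] for $T:=J-\eta U$ and $1\le d\le m-1$, the operator
$\partial_1:C_1^d\to C_0^d$ has closed range.
\end{itemize}
Define
$$X:=L/T(A),$$
and let $Q:L\to X$ be the quotient map.

The operator $J$ is block diagonal, and its $j$th block maps a space of
dimension $|\Omega_j|-1$ into one of dimension $|S||\Omega_j|$. So $J$
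has infinite-dimensional cokernel. By (i) and the local constancy of the
index of semi-Fredholm operators \cite[Theorem IV.5.17]{Kato}, the same
is true of $T$. Thus $\dim X=\infty$.

The next lemma is the only place where we need $\eta\ne0$.

\begin{Lem}\label{onevar}
Put $K:=4+4|S|^2/\eta$. If $g:X\to\R$ is $1$-quasilinear with constant
$1$, then for every absolutely convergent series in $X$,
\begin{equation}\label{zlin}
\Big|g\Big(\sum_iu_i\Big)-\sum_ig(u_i)\Big|\le K\sum_i\|u_i\|.
\end{equation}
\end{Lem}

\begin{proof}
Fix $j$ and write $o=o_j$. For $a\in\Omega_j$ put
$$z_a:=Q\nabla e_a=\sum_{s\in S}(Qe_{s,sa}-Qe_{s,a}).$$
This is a sum of $2|S|$ vectors of $B_X$, so
$$\Big|g(z_a)-\sum_{s\in S}\big(g(Qe_{s,sa})-g(Qe_{s,a})\big)\Big|
\le4|S|^2.$$
Each $s$ permutes $\Omega_j$. Averaging over $a\in\Omega_j$ therefore
gives
\begin{equation}\label{cancel}
\Ave_az_a=0,\qquad\big|\Ave_ag(z_a)\big|\le4|S|^2.
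\end{equation}

Let $x_a:=QUe_a$ for $a\ne o$, let $x_o:=0$, and let
$\bar x:=\Ave_ax_a$. The relation $QT=0$ says that $z_a-z_o=\eta x_a$.
By (\ref{cancel}) it follows that $z_a=\eta(x_a-\bar x)$. Since
$|g(x_a-\bar x)-g(x_a)+g(\bar x)|\le2$, we obtain
\begin{equation}\label{block}
\big|\Ave_ag(x_a)-g(\bar x)\big|\le2+4|S|^2/\eta.
\end{equation}

Now let $\sum_{i=1}^k\lambda_iv_i$ be any convex combination of points of
$B_X$, and let $\epsilon>0$. The set $Q\mathcal D$ is dense in $B_X$. By
the choice of $U$, we can find $j$ and a partition $P_1,\dots,P_k$ of
$\Omega_j\setminus\{o_j\}$ such that
$$\Big|\frac{|P_i|}{|\Omega_j|}-\lambda_i\Big|<\epsilon,\qquad
\|x_a-v_i\|<\epsilon\quad(a\in P_i).$$
With $B:=\sup_{B_X}|g|<\infty$, quasilinearity gives
$$|g(x')-g(x)|\le1+(1+B)\|x'-x\|\qquad(x,x'\in B_X).$$
Letting $\epsilon\to0$ in (\ref{block}), we conclude that
$$\Big|\sum\lambda_ig(v_i)-g\Big(\sum\lambda_iv_i\Big)\Big|\le K.$$
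By homogeneity this is (\ref{zlin}) for finite sums. For a series, treat
the tail as one more term and use $|g(x)|\le B\|x\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduce} it suffices to show that $\kappa_d(X)<\infty$ for
$1\le d\le m-1$. Let $F$ be $d$-quasilinear on $X$ with constant $1$.
Since $F$ is bounded on $(B_X)^d$, the formula
$$\Phi(e_{i_1},\dots,e_{i_d}):=F(Qe_{i_1},\dots,Qe_{i_d})
\qquad(i_1,\dots,i_d\in S\times\Omega)$$
defines a bounded $d$-linear form on $L$, that is, a functional on
$C_0^d$. Expanding one variable at a time by Lemma \ref{onevar}, we get
\begin{equation}\label{lift}
|\Phi(y_1,\dots,y_d)-F(Qy_1,\dots,Qy_d)|\le dK\prod_{i=1}^d\|y_i\|.
\end{equation}

If one of the $y_i$ belongs to $T(A)$, the value of $F$ in (\ref{lift})
is zero. Hence $\|\Phi\circ\partial_1\|\le dK\|T\|$. By (ii) and the open
mapping theorem, the restriction of $\Phi$ to $\im\partial_1$ has norm at
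most a constant $K'$ independent of $F$. Extend this restriction to a
functional $\Psi$ on $C_0^d$ with $\|\Psi\|\le K'$.

The form $\Phi-\Psi$ vanishes whenever one variable lies in
$T(A)=\ker Q$. So there is a bounded $d$-linear form $G$ on $X$ with
$$G(Qy_1,\dots,Qy_d)=(\Phi-\Psi)(y_1,\dots,y_d).$$
By (\ref{lift}),
$$|(F-G)(Qy_1,\dots,Qy_d)|\le(dK+K')\prod_{i=1}^d\|y_i\|.$$
Taking the infimum over representatives gives $\kappa_d(X)\le dK+K'$.
\end{proof}

\section{Approximation on the unit ball of $\ell_p^n$}\label{lp}

In this section $1/p+1/q=1$, and the positive constants $c,C$ may depend
on $m$ and $p$.

\begin{Thm}\label{lpthm}
Let $n\ge2$.

(a) If $m\ge4$ and $2\le p<\infty$, then
$$c\Big(\frac n{\log n}\Big)^{(m-3)/2}\le w_m(\ell_p^n)
\le Cn^{(m-3)/2}\log n.$$
The same holds for $p=\infty$, with $\log^2n$ in the upper estimate.

(b) If $m\ge4$ and $1<p<2$, then
$$c\Big(\frac{n^{2/q}}{\log n}\Big)^{(m-3)/2}\le w_m(\ell_p^n)
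\le Cn^{(m-2)/q}.$$

(c) If $1<p<2$ and $\beta:=\min\{1,4/p-2\}$, then
$$c\,\frac{n^{\beta/q}}{\log^2n}\le w_3(\ell_p^n)\le Cn^{1/q}.$$
\end{Thm}

\begin{proof}[Proof of the upper estimates]
For (a), combine (\ref{bk1}) with (\ref{bk2}) for $k=3$. For (b) and (c),
use (\ref{bk2}) for $k=2$, the boundedness of $w_2(\ell_p^n)$, and
$\lambda(\ell_q^n)\le d(\ell_q^n,\ell_\infty^n)\le n^{1/q}$.
\end{proof}

\begin{proof}[Proof of the lower estimates in (a) and (b)]
By \cite{FLM}, the space $\ell_q^n$ has a $2$-Euclidean subspace of
dimension at least $cn$ if $1\le q\le2$, and at least $cn^{2/q}$ if
$2<q<\infty$. Apply Corollary \ref{euclid}.
\end{proof}

Part (c) needs a different function, which we build from a random matrix.

\begin{Lem}\label{matrix}
Let $1<p<2$ and $s=n^\beta$. For large $n$ there is an $n\times n$ matrix
$(t_{ab})$ with entries in $\{0,\pm1\}$ such that each row and each
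column has between $s/2$ and $2s$ nonzero entries, and the form
$\Theta(v,w):=\sum t_{ab}v_aw_b$ satisfies
\begin{equation}\label{sparse}
|\Theta(v,w)|\le Ck^{2/p}\log n\,\|v\|_\infty\|w\|_\infty
\end{equation}
whenever $v$ and $w$ each have at most $k$ nonzero coordinates,
$1\le k\le n$.
\end{Lem}

\begin{proof}
Take the entries independent and symmetric, each nonzero with probability
$s/n$. By Chernoff's inequality, the condition on rows and columns holds
with probability tending to one.

By convexity it is enough to check (\ref{sparse}) for
$v,w\in\{0,\pm1\}^n$. For given $k$ there are at most $(2n+1)^{2k}$ such
pairs, and $\Theta(v,w)$ has variance at most $k^2s/n$. By Bernstein's
inequality, with probability tending to one,
$$|\Theta(v,w)|\le C\big(k+k^{3/2}\sqrt{s/n}\big)\log n$$
for all $k$ and all these pairs. It remains to see that
$k^{3/2-2/p}\le\sqrt{n/s}$. If $p\le4/3$, the left side is at most one.
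If $p>4/3$, it is at most $n^{3/2-2/p}=\sqrt{n/s}$.
\end{proof}

\begin{proof}[Proof of the lower estimate in (c)]
Composition with a coordinate projection shows that $w_3(\ell_p^n)$ is
nondecreasing in $n$. So we may work in $\ell_p^{2n}$ with $n$ large. We
write its points as pairs $(x,y)$ with $x,y\in\R^n$.

For $l\ge0$ let $\rho_l(u):=(\sgn u)(|u|-2^{-l})_+$, acting on vectors
coordinatewise. Put
$$H(u,v):=\sum_{l\ge0}\big(\rho_{l+1}(u)-\rho_l(u)\big)\rho_l(v),\qquad
f(x,y):=\sum_{a,b}t_{ab}H(x_a,y_b).$$
The series converges uniformly on $[-1,1]^2$, so $f$ is continuous.

We first show that $\omega_3(f)\le C\log^2n$. Say that a vector is
{\it of level $l$} if it has $O(2^{lp})$ nonzero coordinates, each of
size $O(2^{-l})$, with absolute implied constants. By (\ref{sparse}), if
$v_l,w_l$ are of level $l$ for each $l$, then
\begin{equation}\label{levels}
\sum_{l\ge0}|\Theta(v_l,w_l)|
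\le C\log n\sum_{l\ge0}\min\{1,n^{2/p}4^{-l}\}\le C\log^2n.
\end{equation}

Let $(x^j,y^j)$, $0\le j\le3$, be an arithmetic progression in the unit
ball. Write
$$\rho_l(x^j)=A_l(j)+A_l'(j),\qquad\rho_l(y^j)=B_l(j)+B_l'(j),$$
where $A_l,B_l$ are affine in $j$ and $A_l',B_l'$ vanish at $j=0,1$. For
$x$ in the unit ball, $\rho_l(x)$ has at most $2^{lp}$ nonzero
coordinates and $\|x-\rho_l(x)\|_\infty\le2^{-l}$. Since $x^j$ and $y^j$
are affine in $j$, it follows that $A_l'(j)$ and $B_l'(j)$ are of level
$l$. So are $\rho_{l+1}(x^j)-\rho_l(x^j)$ and $B_{l+1}(j)-B_l(j)$.
As $B_0=0$, summation by parts gives
\begin{align*}
f(x^j,y^j)={}&\sum_l\Theta(A_{l+1}-A_l,B_l)
-\sum_l\Theta(A_{l+1}',B_{l+1}-B_l)\\
&+\sum_l\Theta\big(\rho_{l+1}(x^j)-\rho_l(x^j),B_l'\big),
\end{align*}
where everything is evaluated at $j$. The first sum is a polynomial of
degree at most two in $j$. The other two are bounded by (\ref{levels}).
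This proves the estimate for $\omega_3(f)$.

Next we bound $E_3(f)$ from below. The function $f$ is odd in $x$ and odd
in $y$. By averaging over sign changes, it has a best quadratic
approximation of the form $\sum g_{ab}x_ay_b$. Let $\alpha$ be the
largest power of $2$ with $\alpha\le\frac18(2s)^{-1/p}$. From the
definition of $H$,
$$H(\alpha,\tfrac12)\ge\alpha(\tfrac12-\alpha),\qquad
H(\tfrac12,\alpha)\le\alpha^2,$$
so the first value exceeds the second by at least $\alpha/4$.

Let $\nu\ge ns/2$ be the number of nonzero entries of $(t_{ab})$, and let
$\gamma:=\frac\alpha2\sum g_{ab}t_{ab}$. The $n$ points
$(\alpha(t_{ab})_a,\frac12e_b)$ lie in the unit ball. Adding the errors
of approximation at these points, we find
$$|\nu H(\alpha,\tfrac12)-\gamma|\le nE_3(f).$$
In the same way the points $(\frac12e_a,\alpha(t_{ab})_b)$ give
$$|\nu H(\tfrac12,\alpha)-\gamma|\le nE_3(f).$$
Hence $E_3(f)\ge\nu\alpha/(8n)\ge cs^{1/q}=cn^{\beta/q}$.
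\end{proof}

\section{Quadratic approximation in arbitrary normed spaces}\label{univ}

\begin{Thm}\label{univthm}
There is an absolute constant $c>0$ such that every normed space $X$ of
dimension $n\ge3$ satisfies
$$w_3(X)\ge c\,\frac{\log n}{\log\log n}.$$
\end{Thm}

By (\ref{bk1}), the Euclidean ball is thus the best symmetric body for
quadratic approximation, up to a factor of order $\log\log n$. We first
treat the case in which $X^*$ contains many unit vectors with a small
Rademacher average.

\begin{Lem}\label{cube}
Let $\dim X=n$ be large. Suppose that $z_1,\dots,z_s\in X^*$ are unit
vectors with $s\ge n^{1/8}$ and $\Ave_\pm\|\sum\pm z_i\|\le\log^4n$. Then
$w_3(X)\ge c\log n/\log\log n$.
\end{Lem}

\begin{proof}
Alon and Milman \cite{AM} showed that among $s$ unit vectors with
Rademacher average $M$ there are $\lfloor\sqrt s/(2^7M)\rfloor$ which are
$16M$-equivalent to the unit vector basis of $\ell_\infty$ of that
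dimension. So we have at least $n^{1/20}$ unit vectors all of whose
signed sums have norm at most $16\log^4n$.

We now use James's blocking argument. Suppose $r^2$ vectors of norm at
least one have all signed sums bounded by $\lambda$, and split them into
$r$ groups of $r$. If some group has all signed sums bounded by
$\sqrt\lambda$, keep that group. Otherwise choose in each group a signed
sum of norm greater than $\sqrt\lambda$, and divide it by $\sqrt\lambda$.
Either way we obtain $r$ vectors of norm at least one whose signed sums
are bounded by $\sqrt\lambda$.

After $j$ such steps, with $2^j\le C\log\log n$, we reach
$\lambda\le4/3$. The number $r$ of remaining vectors $v_i$ satisfies
$\log r\ge c\log n/\log\log n$, and
$$(2-\lambda)\max|a_i|\le\Big\|\sum a_iv_i\Big\|\le\lambda\max|a_i|.$$
Thus $X$ has a quotient $2$-isomorphic to $\ell_1^r$. By
\cite[Proposition 2.2 and Lemma 3.11]{BK}, this implies
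$w_2(\ell_1^r)\le16w_2(X)+\frac32$. Finally, $w_2(\ell_1^r)\ge c\log r$
and $w_2(X)\le Cw_3(X)$, by \cite[Theorem 3.9 and Corollary 2.6]{BK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univthm}]
We may assume that $n$ is large. Let $n'=\lfloor n/2\rfloor$. The
Dvoretzky--Rogers lemma \cite{MS} provides unit vectors
$z_1,\dots,z_{n'}\in X^*$ with
\begin{equation}\label{dr}
\sum_jz_j(x)^2\le16\qquad(x\in B_X).
\end{equation}
Let $j(1),j(2),\dots$ be uniform random indices in $\{1,\dots,n'\}$ and
let $\epsilon_1,\epsilon_2,\dots$ be random signs, all independent. Put
$$\Sigma_s:=\sum_{i=1}^s\epsilon_iz_{j(i)},\qquad\phi(s):=\E\|\Sigma_s\|.$$
The function $\phi$ is nondecreasing and $\phi(1)=1$.

We shall use Talagrand's inequality in the form given in \cite{Ma}. If
$\Sigma$ is a sum of independent centered random vectors of $B_{X^*}$ and
$\sigma^2=\sup_{x\in B_X}\E\,\Sigma(x)^2$, then $\|\Sigma\|$ exceeds
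$2\E\|\Sigma\|+C(\sigma\sqrt u+u)$ with probability at most $e^{-u}$. By
(\ref{dr}) this gives
\begin{equation}\label{tal}
\mathbf P\big(\|\Sigma_s\|>2\phi(s)+Cu\big)\le e^{-u}
\qquad(s\le n',\ u\ge1).
\end{equation}
Put $s_0=\lceil n^{1/8}\rceil$ and $s_1=\lfloor\sqrt n\rfloor$. We
distinguish three cases.
\smallskip

{\it Case 1: $\phi(s_0)\le\log^4n$.} For some choice of the indices
$j(i)$, the vectors $z_{j(1)},\dots,z_{j(s_0)}$ satisfy the hypothesis of
Lemma \ref{cube}, and we are done.
\smallskip

{\it Case 2: $\phi(s_1)\ge n^{1/16}$.} The largest multiplicity among
$j(1),\dots,j(s_1)$ has expectation at most $1+\binom{s_1}2/n'\le C$.
Replacing the signs by standard Gaussian variables and using the
contraction principle, we obtain
$$\E\Big\|\sum_{j=1}^{n'}\gamma_jz_j\Big\|\ge cn^{1/16},$$
with independent standard Gaussian $\gamma_j$. By (\ref{dr}), this
Gaussian vector has weak variance at most $16$. Milman's form of
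Dvoretzky's theorem \cite[Theorem 4.4]{P2} now gives a $2$-Euclidean
subspace of $X^*$ of dimension at least $cn^{1/8}$. By Corollary
\ref{euclid}, $w_3(X)\ge c\log n$.
\smallskip

{\it Case 3: $\phi(s_0)>\log^4n$ and $\phi(s_1)<n^{1/16}$.} Put
$k=\lfloor\log^3n\rfloor$. Choose an integer $s\in[s_0,s_1]$ which
maximizes $\phi(s)s^{-1/4}$. Then
$s\le s_0(\phi(s)/\phi(s_0))^4\le s_0n^{1/4}$, so $ks\le s_1$. Therefore
$$\phi(ls)\le l^{1/4}\phi(s)\quad(1\le l\le k),\qquad\phi(s)\ge k\log n.$$

Let $x_1^*,\dots,x_N^*$, with $N=n^4$, be independent copies of
$2\Sigma_s/\phi(s)$. A signed sum of $l$ of them is distributed as
$2\Sigma_{ls}/\phi(s)$, and there are at most $(2N)^l$ such sums. Apply
(\ref{tal}) with $u=2l\log(2N)$. With probability tending to one, for
every $l\le k$ all these sums have norm at most $Cl^{1/4}$. On this
event, for $x\in B_X$ and $l\le k$, the $l$th largest of the numbers
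$|x_i^*(x)|$ is at most $Cl^{-3/4}$. Hence (\ref{rip}) holds with $r=3/2$
and an absolute constant $b$.

By (\ref{tal}) we also have $\E\|\Sigma_s\|^2\le C\phi(s)^2$. The
Paley--Zygmund inequality then gives $\mathbf P(\|x_i^*\|\ge1)\ge c$. So,
with probability tending to one, at least $2(n+1)^3$ of the $x_i^*$ have
norm at least one. Applying Proposition \ref{frame} to these functionals,
we get $w_3(X)\ge ck^{1/3}\ge c'\log n$.
\end{proof}

\end{document}
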